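# A short proof of charge vanishing and asymptotic convergence for contact instantons with Legendrian boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh proved that a contact instanton on a half-strip, with Legendrian boundary values and bounded gradient, converges along subsequences to Reeb chords and has zero asymptotic charge. We give a short, self-contained proof. One integration by parts gives a monotonicity formula, which forces the charge to vanish and identifies the limits. Smooth convergence then needs only the $L^2$ estimate for the flat Dirichlet Laplacian. The same two tools give exponential convergence and the a priori estimates.

## 1. Introduction

### The theorem

Let $\lambda$ be a contact form on $M$, with Reeb field $R$, and let $\Pi$ be the projection onto $\xi=\ker\lambda$ along $R$. Let $J$ be a $d\lambda$-compatible complex structure on $\xi$, extended by $JR=0$. We use the metric $d\lambda(\cdot,J\cdot)+\lambda\otimes\lambda$. Legendrian submanifolds are embedded and closed as subsets. All maps are smooth up to the boundary.

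For a map $w(\tau,t)$ into $M$, write $w^*\lambda=a\,d\tau+b\,dt$. The *contact instanton* equations $\bar\partial^\pi w=0$ and $d(w^*\lambda\circ j)=0$ read

$$
w_t=bR+Jw_\tau,\qquad w_\tau=aR-Jw_t,\qquad a_\tau+b_t=0. \tag{1}
$$

The first two equations are equivalent. On the half-strip $S=[0,\infty)\times[0,1]$, the action, the charge and the $\pi$-energy are

$$
A(\tau)=\int_0^1 b\,dt,\qquad Q(\tau)=-\int_0^1a\,dt,\qquad E^\pi(w)=\tfrac12\int_S|\Pi\,dw|^2=\int_S|\Pi w_\tau|^2 .
$$

**Theorem 1.** *Let $w:S\to M$ be a contact instanton with $w(\tau,0)\in\Lambda_0$ and $w(\tau,1)\in\Lambda_1$, where $\Lambda_0,\Lambda_1$ are Legendrian. Suppose that $|dw|\le L$ and that $w(S)$ lies in a compact set $K$.*

*(i) The energy $E^\pi(w)$ is finite. As $\tau\to\infty$, we have $A(\tau)\to T:=A(0)+E^\pi(w)$ and $Q(\tau)\to0$.*

*(ii) Every sequence $s_\nu\to\infty$ has a subsequence along which $w(s_\nu+\tau,t)$ converges, in $C^\infty$ on compact subsets of $\mathbb R\times[0,1]$, to*

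$$
w_\infty(\tau,t)=\gamma(Tt),\qquad \dot\gamma=R(\gamma),\quad\gamma(0)\in\Lambda_0,\quad\gamma(T)\in\Lambda_1 .
$$

*In particular, $w_\infty$ is an instanton with zero $\pi$-energy, zero charge and action $T$.*

This is the main theorem of Oh's paper [O, Theorem 1.6]. Finiteness of $E^\pi$ is assumed there, but it is automatic.

Two points about the statement deserve mention.

- The charge of $w$ itself must be understood as a limit, as in [OY]. Contrary to a remark in [O, §6], $Q(\tau)$ need not be constant. In $(\mathbb R^3,dz-p\,dq)$ with $\Lambda_i=\{p=0,\ z=i\}$, the instanton $q=p=0$, $z=t+e^{-\pi\tau}\sin\pi t$ has $Q(\tau)=2e^{-\pi\tau}$.
- By (ii), $T\ne0$ when $\Lambda_0\cap\Lambda_1=\emptyset$. The extra clause $T>0$ in [O, §6] fails for constant maps and for chords traversed backwards.

### Previous proofs

I know of two approaches.

The first is that of Oh [O], revised by Oh and Yu [OY] and surveyed in [OK]. It obtains derivative bounds from the contact triad connection, the Weitzenböck formula of Oh and Wang [OW], a boundary computation with the second fundamental form, and an alternating Schauder bootstrap. It then extracts a limit and identifies it by a Liouville theorem for bounded harmonic functions on the strip.

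The second lifts $w$ to a holomorphic strip in the symplectization and follows Hofer [Ho]. For strips of finite Hofer energy, the asymptotics are due to Abbas [Ab] in dimension three and to Cant [C] in all dimensions. Following Robbin and Salamon [RS], Cant bounds derivatives in charts that make the almost complex structure standard along the boundary, using both Dirichlet and Neumann estimates. He then studies curves of zero $d\lambda$-energy through the Reeb foliation.

The shortest proof of Theorem 1 that I can assemble from these sources is Cant's bootstrap [C, §2.1] followed by Oh's Liouville argument.

### What is new

The contribution is the proof, which occupies §§2–4. It has two ingredients.

1. **A monotonicity formula replaces the classification of limits** (Lemma 2). It shows directly that $w_\tau\in L^2(S)$. The charge therefore vanishes without any elliptic estimate or compactness argument. Every limit is visibly a Reeb chord, so no Liouville theorem or foliation argument is needed.
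2. **The defining functions of the Legendrian control the whole map** (Proposition 3). Along $w$ they solve a Dirichlet problem, and their derivatives determine $dw$ algebraically. This removes the connection and the Schauder theory from the first approach. It removes the charts adapted to $J$ and the Neumann problem from the second.

Beyond calculus, the proof quotes only Whitney's embedding theorem, Arzelà–Ascoli, and the planar Sobolev embeddings $H^1\subset L^p$ for $p<\infty$ and $H^{k+2}\subset C^k$. Here $H^k=W^{k,2}$.

Section 5 is not needed for Theorem 1. It derives exponential convergence and the a priori estimates from the same two ingredients.

## 2. The monotonicity formula

Let $w$ be as in Theorem 1. By (1) and the Legendrian condition,

$$
b_\tau-a_t=d\lambda(w_\tau,w_t)=|\Pi w_\tau|^2,\qquad a(\tau,0)=a(\tau,1)=0. \tag{2}
$$

Since $a_\tau+b_t=0$, there is a function $f$ on $S$ with $f_\tau=b$ and $f_t=-a$. Put

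$$
Z(\tau)=\int_0^1e^f\,dt,\qquad \rho=\frac{e^f}{Z},\qquad N(\tau)=\frac{Z'}{Z}=\int_0^1b\,\rho\,dt .
$$

Thus $N(\tau)$ is the mean of $b$ for the probability measure $\rho\,dt$.

The function $f$ is the real coordinate of Hofer's lift [Ho]. The use of $\log Z$ is modelled on Hardy's convexity theorem [Ha] and Almgren's frequency function.

**Lemma 2.** $\displaystyle N'=\int_0^1\big(|w_\tau|^2+(b-N)^2\big)\,\rho\,dt.$

*Proof.* Since $a$ vanishes at $t=0,1$ and $f_t=-a$, integration by parts gives $\int_0^1a_te^fdt=\int_0^1a^2e^fdt$. Hence, by (2),

$$
Z''=\int_0^1\big(b^2+|\Pi w_\tau|^2+a_t\big)e^f\,dt=\int_0^1\big(b^2+|w_\tau|^2\big)e^f\,dt .
$$

Now use $N'=Z''/Z-N^2$ and $\int_0^1 b^2\rho\,dt-N^2=\int_0^1(b-N)^2\rho\,dt$. ∎

So $N$ is nondecreasing. Since $|N|\le L$, it has a limit $N_\infty$. Also $\rho\ge e^{-L}$, because $|f_t|\le L$. Integrating Lemma 2 gives

$$
\int_s^\infty\!\!\int_0^1\big(|w_\tau|^2+(b-N)^2\big)\,dt\,d\tau\ \le\ e^L\big(N_\infty-N(s)\big)\ \longrightarrow\ 0\qquad(s\to\infty). \tag{3}
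$$

## 3. Derivative bounds

Embed $M$ in some $\mathbb R^n$, and take norms of $w$ as an $\mathbb R^n$-valued map. Smooth functions and tensors given near $K$ are extended to smooth vector- or matrix-valued functions on $\mathbb R^n$. Let $D_r=\{\tau^2+t^2<r^2,\ t\ge0\}$.

**Proposition 3.** *Let $w:D_1\to K$ be a contact instanton with $|dw|\le L$ and with $w(\tau,0)$ in a Legendrian $\Lambda$. For every $r<1$ and every $k$, the norm $\|w\|_{C^k(D_r)}$ is bounded by a constant depending only on $k,r,L,K,\Lambda$ and $(M,\lambda,J)$.*

We use two standard facts, whose proofs we include.

**(a)** *If $u=0$ on $\{t=0\}$ and $r'<r$, then*

$$
\|du\|_{H^{k+1}(D_{r'})}\le C\big(\|\Delta u\|_{H^k(D_r)}+\|du\|_{H^k(D_r)}\big).
$$

Put $v=\partial_\tau^{k+1}u$ and $g=\partial_\tau^k\Delta u$. Then $\Delta v=g_\tau$, and $v=0$ on $\{t=0\}$. Let $\chi$ be a cutoff supported in $D_r$ and equal to $1$ on $D_{r'}$. Integration by parts gives $\int\nabla v\cdot\nabla(\chi^2v)=\int g\,(\chi^2v)_\tau$. By Cauchy–Schwarz, $\|\chi\nabla v\|_{L^2}\le C(\|g\|_{L^2}+\|v\|_{L^2})$. This bounds the derivatives of $u$ of order $k+2$ that contain $\partial_t$ at most once. The others follow from $u_{tt}=\Delta u-u_{\tau\tau}$.

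**(b)** *If $F$ is smooth and $y$ is bounded in $L^\infty\cap H^k(D_r)$, then $F(y)$ is bounded in $H^k(D_r)$.*

A derivative of $F(y)$ of order between $1$ and $k$ is a sum of bounded functions times products $\partial^{\alpha_1}y\cdots\partial^{\alpha_l}y$, where $|\alpha_i|\ge1$ and $\sum|\alpha_i|\le k$. If $l=1$, the product is bounded in $L^2$ by assumption. If $l\ge2$, each factor is bounded in $H^1\subset L^{2l}$, and Hölder's inequality applies.

*Proof of Proposition 3.*

**Step 1: functions vanishing on $\Lambda$ determine $dw$.** The pair $dw=(w_\tau,w_t)$ takes values in the vector bundle

$$
V=\{(v,v')\in TM\oplus TM:\ \Pi v'=Jv\}.
$$

No nonzero element of $V$ has both entries tangent to $\Lambda$. Indeed, in that case $v,v'\in\xi$ and $v'=Jv$, so $|v|^2=d\lambda(v,v')=0$.

Hence for each $x\in K$ there is a smooth vector-valued function $h$ on $M$, vanishing on $\Lambda$, such that $dh\oplus dh$ is injective on $V_x$. If $x\in\Lambda$, cut off a system of local defining functions of $\Lambda$. If $x\notin\Lambda$, cut off local coordinates in a neighbourhood disjoint from $\Lambda$.

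Injectivity is an open condition and $K$ is compact. Listing finitely many of these functions gives one map $h:M\to\mathbb R^m$, vanishing on $\Lambda$, such that $dh\oplus dh$ is injective on $V$ near $K$. An injective bundle map has a smooth left inverse $P$. So $u=h\circ w$ satisfies

$$
dw=P(w)\,du,\qquad u(\tau,0)=0. \tag{4}
$$

**Step 2: the equation for $u$.** Differentiate the first equation of (1) in $t$ and the second in $\tau$, and add. The terms $\pm Jw_{\tau t}$ cancel, and $(a_\tau+b_t)R=0$. What remains is

$$
\Delta w=a\,(R\circ w)_\tau+b\,(R\circ w)_t+(J\circ w)_t\,w_\tau-(J\circ w)_\tau\,w_t .
$$

This is quadratic in $dw$. By the chain rule,

$$
\Delta u=B(w)(dw,dw), \tag{5}
$$

where $B$ is a smooth family of bilinear maps that does not depend on the solution.

**Step 3: induction.** We claim that $dw$ is bounded in $H^k(D_r)$ for every $r<1$. This holds for $k=0$. Suppose it holds for $k$. By (b), both $du=dh(w)\,dw$ and the right side of (5) are bounded in $H^k$. By (a), $du$ is bounded in $H^{k+1}$ on smaller half-discs. The pair $(w,du)$ is then bounded in $L^\infty\cap H^{k+1}$, so (4) and (b) bound $dw$ in $H^{k+1}$. This proves the claim, and Sobolev embedding finishes the proof. ∎

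Steps 2 and 3 follow the usual $L^2$ bootstrap for holomorphic curves [RS, Appendix C], [C, §2.1]. Step 1 is what allows it to run on the Dirichlet estimate alone.

## 4. Proof of Theorem 1

**(i)** By (2), $A'=\int_0^1|\Pi w_\tau|^2dt$. Since $|A|\le L$, the energy is finite and $A(\tau)\to T$.

We have $Q^2\le\int_0^1|w_\tau|^2dt$, so $Q\in L^2(0,\infty)$ by (3). By (1), $Q'=b(\tau,1)-b(\tau,0)$ is bounded. A square-integrable Lipschitz function tends to zero, so $Q(\tau)\to0$.

**(ii)** For $s\ge1$, apply Proposition 3 with $r=3/4$ to the instantons $w(s+\tau,t)$ and $w(s-\tau,1-t)$. The corresponding half-discs cover $[1,\infty)\times[0,1]$, so every derivative of $w$ is bounded there. By Arzelà–Ascoli, a subsequence of $w(s_\nu+\tau,t)$ converges in $C^\infty_{\rm loc}(\mathbb R\times[0,1])$. Its limit $w_\infty$ has boundary values on $\Lambda_0$ and $\Lambda_1$.

By (3), $\partial_\tau w_\infty=0$ and $\lambda(\partial_tw_\infty)=N_\infty$. The first equation of (1) then gives $\partial_tw_\infty=N_\infty R$. Finally, $N_\infty=\lim A(s_\nu)=T$. Thus $w_\infty(\tau,t)=\gamma(Tt)$, where $\gamma$ is the Reeb trajectory starting at $w_\infty(0,0)$. ∎

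## 5. Two further consequences

In this section we also use the following inequality on a square or half-disc. It combines Sobolev embedding with the standard interpolation between $L^2$ and $H^{2k+4}$:

$$
\|y\|_{C^k}\le C\|y\|_{H^{k+2}}\le C'\|y\|_{L^2}^{1/2}\,\|y\|_{H^{2k+4}}^{1/2}. \tag{6}
$$

### Exponential convergence

Let $\varphi^s$ be the Reeb flow, and put $\Lambda_1'=\varphi^{-T}(\Lambda_1)$, wherever the flow is defined. The chords of action $T$ correspond to the points of $\Lambda_0\cap\Lambda_1'$.

This intersection is *clean* if each of its points has a chart in which both Legendrians are linear subspaces. This is the Morse–Bott condition. It holds in particular when the chords are nondegenerate, that is, when the two tangent spaces meet only in $0$.

**Theorem 4.** *In Theorem 1, suppose that $\Lambda_0$ and $\Lambda_1'$ intersect cleanly. Then there are a single chord $\gamma$ and a number $\delta>0$ such that, for every $k$,*

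$$
\|w(\tau,t)-\gamma(Tt)\|_{C^k([s,s+1]\times[0,1])}\le C_ke^{-\delta s}.
$$

The nondegenerate case is treated in [O, §7] and [C]. The proof below needs no asymptotic operator or three-interval argument. Untwisting by the Reeb flow to reach a clean intersection is used for closed orbits in [GV]. Deriving decay from an isoperimetric inequality is classical [MS, Chapter 4].

*Proof.* Put $\varepsilon=T-N$. By §4, $\varepsilon$ decreases to $0$. We claim that

$$
\varepsilon\le CN'\quad\text{for all large }\tau. \tag{7}
$$

If not, there are $\tau_\nu\to\infty$ with $\varepsilon(\tau_\nu)>\nu N'(\tau_\nu)$. By Theorem 1, after passing to a subsequence, the paths

$$
x(t)=\varphi^{-Tt}\big(w(\tau_\nu,t)\big)
$$

are defined and converge uniformly to a point of $\Lambda_0\cap\Lambda_1'$. Work in a ball around this point in which both Legendrians are linear. All quantities below are evaluated at $\tau_\nu$, and the constants do not depend on $\nu$.

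The path $x$ runs from $\Lambda_0$ to $\Lambda_1'$, and $\dot x=d\varphi^{-Tt}(w_t-TR)$. The flow preserves $\lambda$, so $\int x^*\lambda=A-T$. By (1), $|w_t-TR|\le|w_\tau|+|b-N|+\varepsilon$. Lemma 2 therefore bounds the length of $x$ by

$$
\ell\le C\big(\sqrt{N'}+\varepsilon\big).
$$

For $y\in\Lambda_0$ we have $\operatorname{dist}(y,\Lambda_0\cap\Lambda_1')\le C\operatorname{dist}(y,\Lambda_1')$, since both distances define norms on $\Lambda_0/(\Lambda_0\cap\Lambda_1')$. So some $q\in\Lambda_0\cap\Lambda_1'$ lies within $C\ell$ of both ends of $x$. Close $x$ to a loop by the two segments through $q$. These lie in the Legendrians and contribute nothing to $\int\lambda$. Along the loop, $\lambda$ differs from the constant, hence exact, form $\lambda_q$ by at most $C\ell$. Therefore

$$
|A-T|\le C\ell^2\le C(N'+\varepsilon^2).
$$

Next, $\rho=1$ for some $t$, and $\rho_t=-a\rho$. So $|1-\rho|\le\int_0^1|a|\rho\,dt\le\sqrt{N'}$, and

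$$
|A-N|=\Big|\int_0^1(b-N)(1-\rho)\,dt\Big|\le CN'.
$$

Adding the two bounds gives $\varepsilon\le C(N'+\varepsilon^2)$. Since $\varepsilon\to0$, this contradicts the choice of $\tau_\nu$ and proves (7).

As $\varepsilon'=-N'$, inequality (7) shows that $\varepsilon$ decays exponentially. By (3), so does the $L^2$ norm of $w_\tau$ on $[s,s+1]\times[0,1]$. All derivatives of $w$ are bounded, so (6) gives $\|w_\tau\|_{C^k}\le C_ke^{-\delta s}$ on this square, with $\delta$ independent of $k$. Integrating in $\tau$ gives exponential convergence to a single path, which is a chord by Theorem 1. ∎

### A priori estimates without a gradient bound

**Proposition 5.** *Let $w:D_1\to K$ be a contact instanton with $w(\tau,0)\in\Lambda$, and let $r<1$. Then*

$$
\|dw\|^2_{H^1(D_r)}\le C\big(\|dw\|^2_{L^2(D_1)}+\|dw\|^4_{L^4(D_1)}\big).
$$

*Moreover, for any $\eta_0>0$, if $\eta:=\|dw\|_{L^4(D_1)}\le\eta_0$, then $\|dw\|_{C^k(D_r)}\le C_{k,\eta_0}\,\eta^{1/2}$. The constants do not depend on $w$.*

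The first inequality is the local estimate of [O, Theorem 1.3], without its boundary term. The second gives the higher-order estimate in the revised, nonlinear form stated in [OY]. The same proof works on full discs, with no boundary condition.

*Proof.* Equations (4) and (5) did not use the gradient bound. They give

$$
|du|\le C|dw|,\qquad|\Delta u|\le C|dw|^2,\qquad|\nabla^2w|\le C\big(|\nabla^2u|+|dw|^2\big).
$$

So the first inequality follows from (a) with $k=0$.

For the second, shrink the half-disc slightly at each step and let constants depend on $\eta_0$. The first inequality and $H^1\subset L^8$ give $\|\Delta u\|_{L^4}+\|du\|_{L^4}\le C\eta$. Extend $u$ oddly across $t=0$; the extension is locally $C^{1,1}$. With $z=\tau+it$ and a cutoff $\chi$, the Cauchy–Pompeiu formula says

$$
\chi\,\partial_zu=\frac1{\pi z}*\partial_{\bar z}(\chi\,\partial_zu).
$$

Since $1/z\in L^{4/3}_{\rm loc}$, Hölder's inequality gives $|du|\le C\eta$. Hence $|dw|\le C\eta$ by (4). Proposition 3, after rescaling, now bounds all derivatives of $w$, and (6) gives the stated estimate. ∎
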